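\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Y}{\mathscr Y_0(2)}
\newcommand{\M}{\mathscr M_{1,1}}
\newcommand{\msA}{\mathscr A}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\kb}{\bar k}
\newcommand{\wt}{\widetilde}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
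\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{The Brauer group of $\mathscr Y_0(2)$ via a $\mu_4$-cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F22}
\keywords{Brauer groups, moduli of elliptic curves, group cohomology, Clifford algebras}

\begin{document}

\begin{abstract}
Achenjang, Bhamidipati, Jha, Ji, and Lopez computed the Brauer group of the modular stack $\Y$ over $\Zh$ and over perfect fields of characteristic not $2$. We give a short proof of their theorem. The stack is a quotient of $\A^1\setminus\{\pm1\}$ by $\mu_4$, so over a perfect field Tsen's theorem and Shapiro's lemma do most of the work. Evaluating at three kinds of $p$-adic points then gives the result over $\Zh$. The proof uses neither the coarse space nor the Picard group of $\Y$, and it treats torsion of all orders at once.
\end{abstract}

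\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth curve over an algebraically closed field has trivial Brauer group, by Tsen's theorem. For an open subset of the affine line over a perfect field, this turns the Brauer group into a Galois cohomology group of units, which one computes with Shapiro's lemma. This is Faddeev's classical method; see \cite[Section 6.4]{GS}. On a stack, automorphism groups contribute further classes. The basic example is $B\mu_n$, whose Brauer group over a field was found by Lieblich \cite{Lie}.

The study of Brauer groups of modular stacks began with the work of Antieau and Meier \cite{AM} on $\M$, which was continued by Shin \cite{Shin}, Meier \cite{Mei}, and Di Lorenzo and Pirisi \cite{DLP}. Achenjang, Bhamidipati, Jha, Ji, and Lopez \cite{ABJJL} then treated the stack $\Y$ over $\Zh$ that classifies pairs $(E,P)$, where $E$ is an elliptic curve and $P$ is a section of exact order $2$. General results on tame stacky curves have since been obtained by Achenjang \cite{Ach} and Bishop \cite{Bis}.

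In this paper we show that Faddeev's method applies directly to $\Y$, and we use it to reprove the main theorem of \cite{ABJJL}.

\begin{theorem}[{\cite[Theorem 1.1]{ABJJL}}]\label{main}\leavevmode
\begin{enumerate}
\item $\Br(\Y)\cong\Q_2/\Z_2\oplus(\Z/2)^{\oplus4}\oplus\Z/4$. In particular, this group is $2$-primary.

See Corollary~\ref{cor:Z}.
\item With $\mathbf P$ the set of primes,
\[
\Br(\Y_\Q)\cong\Br(\Q)\oplus H^1(\Q,\Q/\Z)\oplus\Z/2\ \oplus
\bigoplus_{\substack{p\in\mathbf P\cup\{-1\}\\ p\equiv3\bmod 4}}\Z/2\ \oplus
\bigoplus_{\substack{p\in\mathbf P\\ p\not\equiv3\bmod 4}}\Z/4.
\]

See Corollary~\ref{cor:fields}.
\item For $\kb$ algebraically closed of characteristic not $2$, we have $\Br(\Y_{\kb})\cong\Z/2$.

See Corollary~\ref{cor:fields}.
\item For $k$ perfect of characteristic not $2$, we have
\[
\Br(\Y_k)\cong\Br(k)\oplus H^1(k,\Q/\Z)\oplus H^1(k,\Z/4)\oplus\Z/2.
\]

See Theorem~\ref{thm:field}.
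\end{enumerate}
\end{theorem}

\begin{remark}
We know of two earlier proofs. The one in \cite{ABJJL} works one prime at a time with the cover $\mathscr Y(2)\to\Y$. It determines the differentials of the resulting spectral sequence by comparison with \cite{AM} and with a separate computation on the coarse space.

The second, which is the closest earlier work, is due to Achenjang \cite[Theorem B(3)]{Ach}. For every regular noetherian $\Zh$-scheme $S$, it gives an explicit isomorphism of cohomological Brauer groups
\[
\Br'(\A^1_S\setminus\{0\})\oplus H^1(S,\Z/4)\oplus H^0(S,\Z/2)\cong\Br'(\Y_S).
\]
It runs through the Leray spectral sequence of the coarse space map $c$, using a vanishing theorem for $R^2c_*\G_m$ that extends \cite{Mei} and an analysis of $R^1c_*\G_m$. To deduce Theorem~\ref{main}(1) one also needs $\Br(\A^1_{\Z[1/2]}\setminus\{0\})$, for which see \cite[Corollary 2.6]{AMS}.

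We treat only the bases in Theorem~\ref{main}. For these, the argument below needs none of the inputs just listed, and it has no differential to compute.
\end{remark}

\begin{remark}
The summand $\Z/2$ in Theorem~\ref{main}(4) is generated by a Clifford algebra of rank $4$ defined over $\Zh$; see Proposition~\ref{prop:clifford}. This is consistent with \cite[Proposition 7.13]{ABJJL}, which shows that the nonzero class over $\kb$ is not a cup product of $\mu_2$-torsors on all of $\Y_{\kb}$. Our algebra takes that form only on an open substack.
\end{remark}

The proof rests on a choice of cover. In place of the Legendre family we use
\[
y^2=x(x^2+2ax+1),\qquad P=(0,0),\qquad a\in V:=\A^1\setminus\{\pm1\}.
\]
This makes $V$ a $\mu_4$-torsor over $\Y$. Over a perfect field $k$, the curve $V_{\kb}$ is therefore a Galois cover of $\Y_k$ with group $G=\mu_4(\kb)\rtimes\Gal(\kb/k)$. Its Picard and Brauer groups vanish, and its unit group splits \emph{equivariantly} as $\kb^\times\times N$, where $N$ is the permutation module with basis $1-a$, $1+a$. Hence
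\[
H^2(\Y_k,\G_m)\cong
\underbrace{H^2(G,\kb^\times)}_{\Br(k)\,\oplus\,H^1(k,\Z/4)}\ \oplus
\underbrace{H^2(G,N)}_{H^1(k,\Q/\Z)\,\oplus\,\Z/2}.
\]

The individual tools are not new. The Weierstrass form is classical, and Brauer groups of quotient stacks are computed through group cohomology in, for example, \cite{KT}. The first summand above is Lieblich's $\Br(B\mu_4)$. We recompute it with group extensions; compare \cite[Section 6]{LS}. Testing whether a class extends by evaluating it on $p$-adic elliptic curves is an idea of \cite{AM}. Its combination with $\Z_p$-points and local reciprocity appears in \cite[Section 5.2]{ABJJL}, where it is credited to a referee and to \cite{tV}.

After recalling standard facts in Section~\ref{sec:brauer}, we proceed as follows.
\begin{itemize}
\item Construct the cover $V$ and a list of Brauer classes. See Section~\ref{sec:setup}.
\item Show that over a perfect field every class occurs exactly once in the list. See Section~\ref{sec:field}.
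\item Decide which classes over $\Q$ extend over $\Zh$. See Section~\ref{sec:Z}.
\end{itemize}

\section{The Brauer group}\label{sec:brauer}

Cohomology of schemes and stacks is \'etale. Cochains on, and homomorphisms from, profinite groups are continuous. For a noetherian Deligne--Mumford stack $X$, we regard the group $\Br(X)$ of classes of Azumaya algebras as a subgroup of $H^2(X,\G_m)$.

\begin{fact}\label{fact:general}
Let $X$ be a regular noetherian Deligne--Mumford stack.
\begin{enumerate}
\item Restriction to a dense open substack is injective on $H^2(X,\G_m)$; see \cite[Proposition 2.5(iv)]{AM}.
\item A torsion class in $H^2(X,\G_m)$ that vanishes on a finite \'etale cover lies in $\Br(X)$; see \cite[Chapter II, Lemma 4]{Gab} or \cite[Remark 2.6]{AM}.
\item (Tsen) If $X$ is a scheme and is a smooth curve over an algebraically closed field, then $H^2(X,\G_m)=0$; see \cite[Section 1]{Gr}.
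\end{enumerate}
\end{fact}

\begin{definition}\label{def:symbols}
Suppose that $2$ is invertible on $X$. For $\psi\in H^1(X,\Q/\Z)$ and a unit $f$ on $X$, put
\[
(\psi,f):=\delta\psi\cup f\in H^2(X,\G_m),
\]
where $\delta\colon H^1(X,\Q/\Z)\to H^2(X,\Z)$ is the connecting map. For $\chi\in H^1(X,\Z/4)$ and a $\mu_4$-torsor $T$ on $X$, let $(\chi,T)$ be the image of $\chi\cup[T]\in H^2(X,\mu_4)$ in $H^2(X,\G_m)$.
\end{definition}

Both symbols are bilinear and commute with pullback. Over a field, if $T$ is the torsor of fourth roots of $f$, then $(\chi,T)=\pm(\chi,f)$, where $\Z/4$ is identified with $\frac14\Z/\Z$; see \cite[Section 4.7]{GS}. Conventions for torsors and cup products affect these symbols only by a sign, which will never matter.

\begin{fact}[Class field theory]\label{fact:cft}\leavevmode
\begin{enumerate}
\item We have $H^2(\Z_p,\G_m)=0$. A character $\psi\in H^1(\Q_p,\Q/\Z)$ is unramified if and only if $(\psi,u)=0$ for all $u\in\Z_p^\times$. See \cite[Section 2]{AM} and \cite[XIII.4 and XIV.1]{Ser}.
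\item Restriction identifies $\Br(\Zh)$ with the group of classes in $\Br(\Q)$ that vanish over $\Q_p$ for all odd $p$, and this group is $\Z/2$. See \cite[Proposition 2.1]{Gr} and \cite[Example 2.19]{AM}.
\item (Kronecker--Weber) We have $\Gal(\Q^{\mathrm{ab}}/\Q)\cong\prod_p\Z_p^\times$, with $\Z_p^\times$ the inertia group at $p$. For $C=\Z/4$ or $\Q/\Z$, the group $H^1(\Zh,C)$ consists of the characters in $H^1(\Q,C)$ unramified at all odd primes, and so equals $\Hom(\Z_2^\times,C)$.
\end{enumerate}
\end{fact}

\section{Setup}\label{sec:setup}

\subsection{A \texorpdfstring{$\mu_4$}{mu4}-cover of \texorpdfstring{$\Y$}{Y0(2)}}

\begin{lemma}\label{lem:weierstrass}
Let $S$ be a $\Zh$-scheme, let $(E,P)\in\Y(S)$, and let $\omega$ be a basis of the invariant differentials on $E$. There are unique Weierstrass coordinates $x,y$ in which
\[
E\colon y^2=x(x^2+2ax+b),\qquad P=(0,0),\qquad\omega=dx/2y.
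\]
A pair $(a,b)$ occurs if and only if $b(b-a^2)$ is a unit. Replacing $\omega$ by $u\omega$ replaces $(a,b)$ by $(u^{-2}a,u^{-4}b)$.
\end{lemma}

\begin{proof}
Because of the uniqueness claim, we may work locally on $S$. Weierstrass coordinates with invariant differential $\omega$ then exist, and they are unique up to $x\mapsto x+r$, $y\mapsto y+sx+t$; see \cite[Section 2.2]{KM}. Since $2$ is invertible, exactly one choice of $y$ makes $y^2$ a cubic in $x$. The section $P$ misses the origin and equals $-P$, so $y(P)=0$. Exactly one choice of $x$ has $x(P)=0$, and this gives the stated equation. Its discriminant is $64b^2(a^2-b)$. Finally, the coordinates belonging to $u\omega$ are $u^{-2}x$ and $u^{-3}y$.
\end{proof}

\begin{notation}
By Lemma~\ref{lem:weierstrass}, triples $(E,P,\omega)$ are classified by
\[
U:=\Spec\Zh[a,b,b^{-1},(b-a^2)^{-1}],
\]
and forgetting $\omega$ makes $U$ a $\G_m$-torsor over $\Y$. The unit
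\[
w:=1-a^2/b
\]
does not depend on $\omega$, so it is a unit on $\Y$. Let $V\subset U$ be the closed subscheme $b=1$. Thus $V=\Spec\Zh[a,(1-a^2)^{-1}]$ and $w|_V=(1-a)(1+a)$.
\end{notation}

\begin{proposition}\label{prop:torsor}
The map $V\to\Y$ is a $\mu_4$-torsor, where $\zeta\in\mu_4$ acts by $\omega\mapsto\zeta\omega$, and hence by $a\mapsto\zeta^2a$. Its pullback to a point $(a,b)\in U(S)$ is the torsor of fourth roots of $b$.
\end{proposition}

\begin{proof}
If $(E,P,\omega)$ has coefficients $(a,b)$, then $(E,P,u\omega)$ lies in $V$ exactly when $u^4=b$.
\end{proof}

In particular, $\Y$ is regular and noetherian, and so is its base change to a field.

\subsection{Some Brauer classes}

\begin{proposition}\label{prop:clifford}
The $\mathscr O_U$-algebra with generators $I,J$ and relations
\[
I^2=a,\qquad J^2=a/b,\qquad IJ+JI=2
\]
descends to an Azumaya algebra $\msA$ of rank $4$ on $\Y$. We have $2[\msA]=0$, and $[\msA]$ is nonzero on $\Y_k$ for every field $k$ of characteristic not $2$.
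\end{proposition}

\begin{proof}
This is the Clifford algebra of the form $aX^2+2XY+(a/b)Y^2$, whose determinant $-w$ is a unit. It is thus free on $1,I,J,IJ$ and its geometric fibers are matrix algebras, so it is Azumaya. The relations are homogeneous if $a,b,I,J$ have degrees $2,4,1,-1$. Hence the algebra is $\G_m$-equivariant and descends to $\Y$. The anti-automorphism fixing $I$ and $J$ preserves degrees, so $\msA\cong\msA^{\mathrm{op}}$ and $2[\msA]=0$.

The element $K=IJ-1$ satisfies $IK=-KI$ and $K^2=w$. Over the function field $k(a,b)=k(a,w)$ of $U_k$, the algebra is therefore the quaternion algebra $(a,w)$, which splits only if $w=X^2-aY^2$ is solvable. But $a$ is not a square in $k(a)$, so every nonzero value of $X^2-aY^2$ has even $w$-adic valuation.
\end{proof}

\begin{definition}\label{def:Phi}
Let $R$ be $\Zh$ or a field of characteristic not $2$. Define a homomorphism
\begin{align*}
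\Phi_R\colon\Br(R)\oplus H^1(R,\Q/\Z)\oplus H^1(R,\Z/4)\oplus\Z/2&\too H^2(\Y_R,\G_m),\\
(\beta,\psi,\chi,\varepsilon)&\longmapsto\beta+(\psi,w)+(\chi,V)+\varepsilon[\msA],
\end{align*}
where $\beta$, $\psi$, and $\chi$ are pulled back from $\Spec R$.
\end{definition}

The maps $\Phi_R$ commute with change of $R$. The two symbols are torsion, and they vanish on the finite \'etale covers defined by $\psi$ and $\chi$. By Fact~\ref{fact:general}(2), the image of $\Phi_R$ lies in $\Br(\Y_R)$. So whenever $\Phi_R$ is bijective, it computes the Brauer group.

\section{The Brauer group of \texorpdfstring{$\Y$}{Y0(2)} over a perfect field}\label{sec:field}

\begin{setup}
Let $k$ be a perfect field of characteristic not $2$, with algebraic closure $\kb$. Put
\[
\Gamma=\Gal(\kb/k),\qquad\mu=\mu_4(\kb),\qquad G=\mu\rtimes\Gamma,\qquad B=\kb[a,(1-a^2)^{-1}].
\]
The group $G$ acts on $B$: the subgroup $\Gamma$ acts on coefficients, while $\zeta\in\mu$ fixes $\kb$ and sends $a$ to $\zeta^2a$. As a $G$-module,
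\begin{equation}\label{eq:units}
B^\times=\kb^\times\times N,\qquad N:=(1-a)^\Z(1+a)^\Z.
\end{equation}
Let $z\colon G\to\mu$ be the $1$-cocycle $z(\zeta\sigma)=\zeta$, for $\zeta\in\mu$ and $\sigma\in\Gamma$. We use the same letter for a cohomology class of $\Gamma$ and its inflation to $G$.
\end{setup}

\subsection{Reduction to group cohomology}

\begin{lemma}\label{lem:edge}
There is an isomorphism $H^2(G,B^\times)\to H^2(\Y_k,\G_m)$. For $\beta,\psi,\chi$ as in Definition~\ref{def:Phi}, it sends $\beta$, $\delta\psi\cup w$, and $\chi\cup z$ to $\beta$, $(\psi,w)$, and $(\chi,V)$, respectively.
\end{lemma}

\begin{proof}
Let $L/k$ be a finite Galois extension containing $\mu$. By Proposition~\ref{prop:torsor}, the composite $V_L\to\Y_L\to\Y_k$ is a Galois cover with group $\mu\rtimes\Gal(L/k)$. In the limit over $L$ we get the Hochschild--Serre spectral sequence
\[
H^i\bigl(G,H^j(V_{\kb},\G_m)\bigr)\Longrightarrow H^{i+j}(\Y_k,\G_m).
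\]
The row $j=1$ vanishes since $B$ is a principal ideal domain, and the row $j=2$ vanishes by Fact~\ref{fact:general}(3). So the edge map in degree $2$ is an isomorphism.

Edge maps commute with cup products and with pullback from $\Spec k$. It remains to note that $z$ represents the torsor $V$. Indeed, this torsor has a tautological section over $V_{\kb}$, which $\Gamma$ fixes and which $\zeta\in\mu$ multiplies by $\zeta$.
\end{proof}

\subsection{The computation}

We treat the two factors in \eqref{eq:units} in turn.

\begin{lemma}\label{lem:N}
The map $H^1(k,\Q/\Z)\to H^2(G,N)$, $\psi\mapsto\delta\psi\cup w$, is injective, and its image has index $2$.
\end{lemma}

\begin{proof}
The group $G$ permutes the basis $1-a$, $1+a$ of $N$ transitively, with stabilizer $H=\{\pm1\}\times\Gamma$. By Shapiro's lemma, restricting to $H$ and taking the exponent of $1-a$ gives an isomorphism
\[
H^2(G,N)\cong H^2(H,\Z)\cong\Hom(H,\Q/\Z)=\Z/2\oplus\Hom(\Gamma,\Q/\Z).
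\]
The exponent of $1-a$ in $w$ is $1$, so $\delta\psi\cup w$ is sent to $(0,\psi)$.
\end{proof}

\begin{lemma}[\textit{cf.} {\cite[Section 4.1]{Lie}}]\label{lem:constants}
The map
\[
\Br(k)\oplus H^1(k,\Z/4)\too H^2(G,\kb^\times),\qquad(\beta,\chi)\longmapsto\beta+\chi\cup z,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
If $\beta$ is given by a normalized cocycle, then $\beta+\chi\cup z$ is given by the cocycle
\begin{equation}\label{eq:cocycle}
(\zeta\sigma,\zeta'\sigma')\longmapsto\beta(\sigma,\sigma')\,\sigma(\zeta')^{\chi(\sigma)}.
\end{equation}
We construct the inverse map. Represent a class in $H^2(G,\kb^\times)$ by an extension $\wt G$ of $G$ by $\kb^\times$. Choose a continuous normalized section $\sigma\mapsto\wt\sigma$ over $\Gamma$, and let $\beta$ be its cocycle. The class of $\beta$ is the restriction of the given class to $\Gamma$.

The preimage of $\mu$ in $\wt G$ is abelian, because $\mu$ is cyclic and acts trivially on $\kb^\times$. Every element of $\kb^\times$ is a fourth power, so a generator of $\mu$ has a lift of order $4$. This gives a homomorphic section $\zeta\mapsto\wt\zeta$ over $\mu$. Any two such sections differ by a homomorphism $\mu\to\kb^\times$, that is, by $\zeta\mapsto\zeta^n$ for a unique $n\in\Z/4$. Comparing our section with its conjugate by $\wt\sigma$, we obtain a unique $\chi(\sigma)\in\Z/4$ such that
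\begin{equation}\label{eq:conj}
\wt\sigma\,\wt\zeta\,\wt\sigma^{-1}=\sigma(\zeta)^{\chi(\sigma)}\,\wt{\sigma(\zeta)}\qquad\text{for all }\zeta\in\mu.
\end{equation}
Rescaling $\wt\sigma$ does not change the left side, and replacing $\wt\zeta$ by $\zeta^n\wt\zeta$ multiplies both sides by $\sigma(\zeta)^n$. So the continuous function $\chi$ depends only on the class of $\wt G$. Applying \eqref{eq:conj} twice shows that it is a homomorphism.

By \eqref{eq:conj}, the section $\zeta\sigma\mapsto\wt\zeta\,\wt\sigma$ over $G$ has cocycle \eqref{eq:cocycle}, so the given class is $\beta+\chi\cup z$. Conversely, for the extension defined by \eqref{eq:cocycle}, the construction applied to the tautological section returns $\beta$ and $\chi$.
\end{proof}

\begin{theorem}\label{thm:field}
For every perfect field $k$ of characteristic not $2$, the map $\Phi_k$ is an isomorphism. Hence Theorem~\ref{main}(4) holds.
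\end{theorem}

\begin{proof}
By \eqref{eq:units} and Lemmas~\ref{lem:edge}--\ref{lem:constants}, the map $\Phi_k$ embeds the sum of the first three summands as a subgroup of index $2$. Every class in this subgroup vanishes on $\Y_{\kb}$, since $\beta$, $\psi$, and $\chi$ vanish over $\kb$. By Proposition~\ref{prop:clifford}, the class $[\msA]$ has order $2$ and does not vanish on $\Y_{\kb}$. It therefore generates a complement.
\end{proof}

\begin{corollary}\label{cor:fields}
Parts (2) and (3) of Theorem~\ref{main} hold.
\end{corollary}

\begin{proof}
For $k=\kb$, the first three summands are zero. For $k=\Q$, Fact~\ref{fact:cft}(3) gives $H^1(\Q,\Z/4)=\bigoplus_p\Hom(\Z_p^\times,\Z/4)$. An odd prime $p$ contributes $\Z/\gcd(4,p-1)$. Since $\Z_2^\times\cong\Z/2\times\Z_2$, the prime $2$ contributes $\Z/2\oplus\Z/4$. These last two summands are the ones indexed by $-1$ and $2$ in the statement.
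\end{proof}

\section{The Brauer group of \texorpdfstring{$\Y$}{Y0(2)} over \texorpdfstring{$\Zh$}{Z[1/2]}}\label{sec:Z}

Fact~\ref{fact:general}(1) applies to the open substacks $\Y_{\Z[1/2n]}$. Passing to the limit over $n$, we see that restriction
\begin{equation}\label{eq:inj}
H^2(\Y,\G_m)\too H^2(\Y_\Q,\G_m)
\end{equation}
is injective. It remains to find its image.

\begin{lemma}\label{lem:extend}
If $\Phi_\Q(\beta,\psi,\chi,\varepsilon)$ extends over $\Y$, then $\beta$, $\psi$, and $\chi$ extend over $\Zh$.
\end{lemma}

\begin{proof}
Since $\msA$ is defined on $\Y$, we may assume that $\varepsilon=0$. Fix an odd prime $p$, and use a subscript $p$ for restriction to $\Q_p$. A point $(a,b)\in U(\Z_p)$ defines a $\Z_p$-point of $\Y$, where the extended class vanishes because $H^2(\Z_p,\G_m)=0$. By Proposition~\ref{prop:torsor}, this says that
\[
\beta_p+(\psi_p,1-a^2/b)\pm(\chi_p,b)=0\quad\text{in }\Br(\Q_p).
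\]
We make three choices of $(a,b)$ in succession.
\begin{itemize}
\item The point $(0,1)$ gives $\beta_p=0$.
\item For $u\in\Z_p^\times$, the point $(0,u)$ then gives $(\chi_p,u)=0$.
\item For $u\in\Z_p^\times$ with $u\not\equiv1\pmod p$, the point $(1,(1-u)^{-1})$ lies in $U(\Z_p)$ and has $w=u$. It gives $(\psi_p,u)=0$.
\end{itemize}
If $u\equiv1\pmod p$, then the third case applies to $-1$ and $-u$, so again $(\psi_p,u)=0$. By Fact~\ref{fact:cft}(1), both $\psi$ and $\chi$ are unramified at $p$. As $p$ was any odd prime, parts (2) and (3) of Fact~\ref{fact:cft} finish the proof.
\end{proof}

\begin{theorem}\label{thm:Z}
The map $\Phi_{\Z[1/2]}$ is an isomorphism.
\end{theorem}

\begin{proof}
Its source embeds in the source of $\Phi_\Q$ by Fact~\ref{fact:cft}, so injectivity follows from Theorem~\ref{thm:field}. Now let $\alpha\in H^2(\Y,\G_m)$. By Theorem~\ref{thm:field}, its restriction to $\Y_\Q$ equals $\Phi_\Q(\xi)$ for some $\xi$. By Lemma~\ref{lem:extend}, the tuple $\xi$ lies in the source of $\Phi_{\Z[1/2]}$. Since \eqref{eq:inj} is injective, $\alpha=\Phi_{\Z[1/2]}(\xi)$.
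\end{proof}

\begin{corollary}\label{cor:Z}
We have $\Br(\Y)\cong\Q_2/\Z_2\oplus(\Z/2)^{\oplus4}\oplus\Z/4$.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:cft} and the isomorphism $\Z_2^\times\cong\Z/2\times\Z_2$, the first three summands of the source of $\Phi_{\Z[1/2]}$ are
\[
\Br(\Zh)\cong\Z/2,\qquad H^1(\Zh,\Q/\Z)\cong\Z/2\oplus\Q_2/\Z_2,\qquad H^1(\Zh,\Z/4)\cong\Z/2\oplus\Z/4.
\]
The class $[\msA]$ supplies the fourth copy of $\Z/2$.
\end{proof}

\end{document}
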